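\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{kkm}{KKM lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\BB}{\mathfrak B}
\newcommand{\TT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\co}{/\!/}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{On the weak-core of normal form games with a continuum of players:
a proof without balancedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Askoura's theorem on normal form games with a
probability space of players: for concave, equi-upper-semicontinuous
payoffs, the weak-core is nonempty and contains a limit of weak-core
elements of finite games. The proof uses neither Scarf's theorems nor
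balanced families nor games in characteristic function form. We mix finitely
many deviations, divide by the largest total weight carried by a player, and
apply the classical KKM lemma once. No other outside result is needed. The
same argument shows that quasi-concavity suffices for existence, and it
reproves Scarf's theorem on the $\alpha$-core.
\end{abstract}

\noindent\textbf{Keywords:} Weak-core; $\alpha$-core; Continuum of players;
Normal form games; KKM lemma.

\section{Introduction}

Results on games with a continuum of players are often obtained by solving
finite games and passing to a limit. The proof then carries the whole finite
theory with it. Sometimes a direct argument is shorter than the known proofs
of the finite case. We show that this happens for the core of a game in which
the players form a probability space $(T,\TT,\mu)$, a strategy profile is a
measurable map $f$ from $T$ to an action set $A$, and player $t$ receives
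$U(t,f)$.

\medskip
The $\alpha$-core of \citet{Aumann} consists of the profiles against which no
coalition can guarantee a gain to all its members. \citet{Scarf71} proved it
nonempty for finitely many players with continuous quasi-concave payoffs.
With infinitely many players it is natural to count only gains that are
bounded away from zero. This leads to the weak-core, due to \citet{Weber} for
games in characteristic function form and carried over to normal form games
by \citet{Ask11}. The theorem that concerns us is Theorem~1 of
\citet{Ask19}. It states that the weak-core of $U$ is nonempty when the
payoffs are concave, equi-upper-semicontinuous and integrably bounded, and
that one of its elements is a limit of weak-core elements of finite games.

\medskip
The original proof groups the players into finitely many cells and associates
a characteristic function game with the resulting finite game. It checks that
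the payoff sets of this game are closed, takes its balancedness from
\citet{Scarf71}, and applies the core existence theorem of \citet{Scarf67}.
It then converts a core payoff into a weak-core profile and refines the
cells. The difficult step is Scarf's core theorem.

\medskip
In this paper we work with $U$ itself. Given finitely many deviations, put
arbitrary weights on them, and call the load of a player the total weight of
the deviations in which he takes part. Balanced weights give all players the
same load, and finding suitable balanced weights is the purpose of Scarf's
theorem. But one player who does not gain is enough to defeat a deviation. It
therefore suffices to look at the players of \emph{maximal} load, and such
players exist for every choice of weights. This observation is exactly the
covering condition of the lemma of Knaster, Kuratowski and Mazurkiewicz
(KKM). The assertion about finite games follows in a few lines.

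\medskip
Several ingredients have a history. For balanced weights, identity
\eqref{split} below is the computation by which \citet{Scarf71} shows that
his game is balanced; we use it when only some of the players have full load.
Fractional packings with a saturated constraint are familiar from
combinatorial applications of Scarf's lemma \citep{AF}, and
\citet{KP09,KP10} obtain such results from a polyhedral form of Sperner's
lemma. Our rescaling of the weights is close in spirit to their method.
Combining the KKM lemma with compactness goes back to \citet{Fan}. The
openness argument in Step~1 and the passage to the limit at the end of Step~4
are, in substance, those of \citet{Ask19}.

\medskip
For derivations of Scarf's core theorem from covering theorems, see
\citet{Shapley} and \citet{Bludov}. The $\alpha$-core without ordered
preferences is studied by \citet{Kajii} and, for balanced games, by
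\citet{MY}. \citet{Yang} treats infinite sets of players. \citet{SG} propose
a short proof of $\alpha$-core existence from Browder's fixed point theorem,
but the continuity step of their preprint has a gap, which we describe in
Section~\ref{discussion}.

\section{Preliminaries and framework}\label{prelim}

Let $(T,\TT,\mu)$ be a probability space, with or without atoms. A
\emph{coalition} is a set $E\in\TT$ with $\mu(E)>0$. We write $\complement E$
for its complement and $\ind_E$ for its indicator function. The action set
$A$ is a nonempty convex compact subset of a separable Banach space $X$.

Let $\BB(T,X)$ be the vector space of essentially bounded measurable maps
from $T$ to $X$, where maps that agree almost everywhere (a.e.) are
identified. The \emph{profiles} are the elements of
$\BB(T,A)$, that is, the maps with values in $A$. The strategies of a
coalition $E$ form the set $\BB(E,A)$ of measurable maps from $E$ to $A$. For
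$f\in\BB(E,A)$ and $g\in\BB(T,A)$, the profile $f\co g$ equals $f$ on $E$ and
$g$ on $\complement E$.

We fix a vector space topology on $\BB(T,X)$ such that
\begin{itemize}
\item[(C)] $\BB(T,A)$ is compact.
\end{itemize}
\citet{Ask19} also requires local convexity and the compactness of every
$\BB(E,A)$. We need neither.

Let $\Delta=\{x\in\R^m_+:\sum_i x_i=1\}$. Our only tool is the following
result of \citet{KKM}. Its usual deduction from Brouwer's theorem is recalled
in the appendix.

\begin{kkm}
Let $F_1,\dots,F_m$ be closed subsets of $\Delta$. If every $x\in\Delta$
belongs to some $F_i$ with $x_i>0$, then
$F_1\cap\dots\cap F_m\neq\emptyset$.
\end{kkm}

\section{The weak-core of a normal form game}

A game is a function $U:T\times\BB(T,A)\to\R$. A \emph{deviation} is a pair
$(E,f)$, where $E$ is a coalition and $f\in\BB(E,A)$.

\begin{definition}
The deviation $(E,f)$ \emph{blocks} the profile $h$ if there is a margin
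$\varepsilon>0$ such that, for every $g\in\BB(T,A)$,
\begin{equation}\label{block}
U(t,f\co g)>U(t,h)+\varepsilon\quad\text{for a.e. }t\in E.
\end{equation}
The \emph{weak-core} of $U$ is the set of profiles that no deviation blocks.
\end{definition}

The exceptional null set in \eqref{block} may depend on $g$.

We next describe the finite games. A \emph{partition} $\pi$ will always be a
finite partition of $T$ into coalitions, called cells. Suppose that each
$U(\cdot,h)$ is integrable. The players of the game $G_\pi$ are the cells
$K\in\pi$, and $K$ has strategy set $\BB(K,A)$. A joint strategy is thus a
profile $h\in\BB(T,A)$, and it pays $K$ the amount
\[
u_K(h)=\int_K U(t,h)\,d\mu(t).
\]

\begin{definition}
A profile $h$ is \emph{blocked in $G_\pi$} if there are a nonempty union of
cells $E$, a strategy $f\in\BB(E,A)$ and $\delta>0$ such that
$u_K(f\co g)>u_K(h)+\delta$ for all cells $K\subset E$ and all
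$g\in\BB(T,A)$. The other profiles form the \emph{weak-core of $G_\pi$}.
\end{definition}

Call a net of partitions $(\pi_\gamma)$ \emph{exhaustive} if each coalition
is, for all sufficiently large $\gamma$, a union of cells of $\pi_\gamma$ up
to a null set. The net of all partitions, directed by refinement modulo null
sets, is exhaustive. So is the net used by \citet{Ask19}, which is indexed by
finite families of coalitions.

\section{Payoffs depending on the strategy profile}

\subsection{Existence result}

\begin{definition}
The family $\{U(t,\cdot):t\in T\}$ is \emph{equi-upper-semicontinuous}
(equi-usc) if, for every profile $h$ and every $\varepsilon>0$, all profiles
$h'$ in some neighborhood of $h$ satisfy $U(t,h')<U(t,h)+\varepsilon$ for all
$t\in T$.
\end{definition}

The hypotheses are those of \citet{Ask19}:
\begin{itemize}
\item[(R1)] each $U(\cdot,h)$ is measurable, and $|U(t,h)|\leq\psi(t)$ for
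all $t$ and $h$, where $\psi$ is integrable;
\item[(R2)] each $U(t,\cdot)$ is concave, and $\{U(t,\cdot):t\in T\}$ is
equi-usc.
\end{itemize}

\begin{theorem}\label{main}
Assume (R1) and (R2).
\begin{itemize}
\item[(i)] The weak-core of $U$ is nonempty.
\item[(ii)] Every game $G_\pi$ has a nonempty weak-core. If $(\pi_\gamma)$ is
exhaustive and $h_\gamma$ lies in the weak-core of $G_{\pi_\gamma}$, then
$(h_\gamma)$ has a convergent subnet, and every limit of a subnet lies in the
weak-core of $U$.
\end{itemize}
\end{theorem}

\begin{proof}
Translating all actions by a fixed vector affects neither the hypotheses nor
the conclusions, so we assume $0\in A$. Steps 1--3 prove (i) and do not use
(R1).

\medskip\noindent
\emph{Step 1: reduction to finitely many deviations.}
Let $B(E,f)$ be the set of profiles blocked by $(E,f)$. If $(E,f)$ blocks $h$
with margin $\varepsilon$, then by the equi-usc condition it blocks a whole
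neighborhood of $h$ with margin $\varepsilon/2$. Hence $B(E,f)$ is open in
$\BB(T,A)$. We must show that these open sets do not cover $\BB(T,A)$. By
(C), it suffices to take finitely many deviations
$(E_1,f_1),\dots,(E_m,f_m)$ and find a profile that none of them blocks.

\medskip\noindent
\emph{Step 2: mixing the deviations.}
Extend each $f_i$ by $0$ outside $E_i$. For $x\in\Delta$, put
\[
M(x)=\Big\|\sum_{i=1}^m x_i\ind_{E_i}\Big\|_{L^\infty(\mu)},\qquad
\lambda_i=\frac{x_i}{M(x)},\qquad
h_x=\sum_{i=1}^m\lambda_i f_i .
\]
The maximal load $M$ is continuous, and $M(x)\geq\max_i x_i>0$ because every
$E_i$ has positive measure. By construction,
\begin{equation}\label{load}
\sum_{i=1}^m\lambda_i\ind_{E_i}\leq 1\quad\text{a.e.}
\end{equation}
Since $A$ is convex and contains $0$, this shows that $h_x$ is a profile. The
map $x\mapsto h_x$ is continuous, being a linear combination of fixed vectors
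with continuous coefficients. Therefore the sets
\[
F_i=\{x\in\Delta: h_x\notin B(E_i,f_i)\},\qquad i=1,\dots,m,
\]
are closed.

\medskip\noindent
\emph{Step 3: the KKM condition.}
Fix $x\in\Delta$. The left side of \eqref{load} has essential supremum $1$,
and it is constant on each atom of the finite algebra generated by
$E_1,\dots,E_m$. It thus equals $1$ on some such atom $C$ with $\mu(C)>0$.
Put $I=\{i: x_i>0,\ C\subset E_i\}$. Then $\sum_{i\in I}\lambda_i=1$, and
\eqref{load} gives
\begin{equation}\label{room}
r:=\sum_{i\in I}\lambda_i\ind_{\complement E_i}
=1-\sum_{i\in I}\lambda_i\ind_{E_i}
\ \geq\ \sum_{j\notin I}\lambda_j\ind_{E_j}\quad\text{a.e.}
\end{equation}
Define $g=\frac1r\sum_{j\notin I}\lambda_jf_j$ where $r>0$, and $g=0$ where
$r=0$. By \eqref{room}, $g$ is a profile, for the same reason as $h_x$, and
$rg=\sum_{j\notin I}\lambda_jf_j$ a.e. Since
$f_i\co g=f_i+\ind_{\complement E_i}\,g$, we get
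\begin{equation}\label{split}
\sum_{i\in I}\lambda_i\,(f_i\co g)=\sum_{i\in I}\lambda_if_i+rg=h_x .
\end{equation}
So $h_x$ is a convex combination of the profiles $f_i\co g$, $i\in I$, and
concavity yields
\begin{equation}\label{min}
U(t,h_x)\geq\min_{i\in I}U(t,f_i\co g)\quad\text{for every }t\in T.
\end{equation}
If $(E_i,f_i)$ blocked $h_x$ for every $i\in I$, then \eqref{min} would fail
for a.e.\ $t\in C$, because $C\subset E_i$ for these finitely many $i$. As
$\mu(C)>0$, we conclude that $x\in F_i$ for some $i\in I$, and this $i$ has
$x_i>0$.

The KKM lemma now gives a point $x\in F_1\cap\dots\cap F_m$. None of the $m$
deviations blocks $h_x$, which proves (i).

\medskip\noindent
\emph{Step 4: the finite games.}
Given $\pi$, set $U_\pi(t,h)=u_K(h)$ for $t\in K\in\pi$. These payoffs are
well defined by (R1). Integrating the concavity and equi-usc inequalities
over each cell, and using $\mu(K)\leq1$, we see that $U_\pi$ satisfies (R2).
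By Steps 1--3 it has a weak-core element. A profile blocked in $G_\pi$ is
blocked in $U_\pi$ by the same deviation, so this element lies in the
weak-core of $G_\pi$.

By (C), the net $(h_\gamma)$ has a convergent subnet. Let $h$ be a limit of a
subnet, and suppose that $h\in B(E,f)$. This set is open and $(\pi_\gamma)$
is exhaustive, so there is $\gamma$ such that $h_\gamma\in B(E,f)$ and, up to
a null set, $E$ is a union of cells of $\pi_\gamma$. Integrating
\eqref{block} over any of these cells $K$ gives
\[
u_K(f\co g)>u_K(h_\gamma)+\varepsilon\mu(K)\quad\text{for all }g\in\BB(T,A).
\]
Hence $h_\gamma$ is blocked in $G_{\pi_\gamma}$, with
$\delta=\varepsilon\min_K\mu(K)$. This contradiction proves (ii).
\end{proof}

The proof gives existence under weaker hypotheses.

\begin{proposition}\label{quasi}
If each $U(t,\cdot)$ is quasi-concave and $\{U(t,\cdot):t\in T\}$ is
equi-usc, then the weak-core of $U$ is nonempty.
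\end{proposition}

\begin{proof}
Steps 1--3 do not use (R1). They use concavity only in \eqref{min}, which
holds for quasi-concave functions.
\end{proof}

The route through the games $G_\pi$ does not give this proposition, since an
integral of quasi-concave functions need not be quasi-concave.

\subsection{The role of the weights}\label{discussion}

The first example shows Step~3 at work on weights that are not balanced.

\begin{example}
Let $T=\{1,2,3\}$ with the uniform measure, and take $E_1=\{1,2\}$,
$E_2=\{2,3\}$, $E_3=\{1,3\}$ and $x=(\frac25,\frac25,\frac15)$. The loads of
the three players are $\frac35,\frac45,\frac35$. Thus
$\lambda=(\frac12,\frac12,\frac14)$, $C=\{2\}$, $I=\{1,2\}$ and
$g=\frac12f_3$. The profile $h_x$ is the midpoint of
\[
f_1\co g=\big(f_1(1),\,f_1(2),\,\tfrac12f_3(3)\big)
\quad\text{and}\quad
f_2\co g=\big(\tfrac12f_3(1),\,f_2(2),\,f_2(3)\big).
\]
Player $2$ cannot strictly prefer both to $h_x$, so one of the first two
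deviations fails to block $h_x$. The preferences of players $1$ and $3$ play
no part.
\end{example}

One might hope to dispense with weights by selecting a single blocking
coalition at each profile. For finitely many players,
\citet[proof of Theorem~3.1]{SG} select the lexicographically first coalition
$S$ that $\alpha$-blocks $h$, and let $\Phi(h)$ be the convex hull of the
profiles whose restriction to $S$ blocks $h$. Browder's theorem requires the
sets $\{h:y\in\Phi(h)\}$ to be open. Their verification of this assumes that
the selected coalition is locally constant, which need not be so.

\begin{example}
Take two players with actions in $[0,1]$ and payoffs $u_i(h)=h_i$. Only
$\{2\}$ blocks $h=(1,0)$, and $\Phi(h)=[0,1]\times(0,1]$ contains $y=(0,1)$.
At $h'=(1-\eta,0)$, with $0<\eta<1$, the selected coalition is $\{1\}$, and
$\Phi(h')=(1-\eta,1]\times[0,1]$ does not contain $y$. So
$\{h:y\in\Phi(h)\}$ is not open, although the payoffs are linear and every
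profile near $(1,0)$ is blocked.
\end{example}

In Step~2, by contrast, the map $x\mapsto h_x$ passes continuously from one
coalition to another.

\section{Appendix}

\subsection{The KKM lemma from Brouwer's theorem}

Brouwer's theorem states that every continuous map from $\Delta$ to itself
has a fixed point. Let $F_1,\dots,F_m$ be as in the KKM lemma. Each $F_i$
contains the $i$th vertex and so is nonempty. If the $F_i$ have no common
point, then
\[
\varphi_i(x)=\frac{\operatorname{dist}(x,F_i)}
{\sum_j\operatorname{dist}(x,F_j)}
\]
defines a continuous map $\varphi:\Delta\to\Delta$. At a fixed point $x$, the
inequality $x_i>0$ implies $x\notin F_i$, contrary to the hypothesis.

\subsection{Finitely many players and Scarf's theorem}

Although we did not use it, the finite-player result behind the original
proof also follows from Steps 1--3. Let $T$ be finite, with the uniform
measure. Let player $t$ have a nonempty convex compact strategy set $A_t$ in
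a topological vector space, and an upper semicontinuous quasi-concave payoff
on $\prod_{s\in T}A_s$. Translate each $A_t$ so that it contains $0$.

A finite family of upper semicontinuous functions is equi-usc, and
\eqref{load} and \eqref{room} give $h_x(t)\in A_t$ and $g(t)\in A_t$ for
every $t$. Steps 1--3 therefore apply with $\prod_sA_s$ in place of
$\BB(T,A)$, and the weak-core is nonempty. If the payoffs are continuous,
compactness gives every guaranteed strict gain a positive margin. The
weak-core is then the $\alpha$-core, and we recover the theorem of
\citet{Scarf71}.

\end{document}
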